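\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\wt}{\widetilde}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cq}{\hfill$\square$\par\medskip}
\newcommand{\pf}{\par\noindent{\bf Proof:}\ }
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Hausdorff measures of stable trees from first moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duquesne and Le Gall proved that the uniform measure on the Brownian tree is
a constant multiple of the Hausdorff measure with gauge $r^2\log\log(1/r)$.
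We give a short proof, based on a one-step inequality for the mean cost of an
optimal covering. The only probabilistic inputs are scaling, the branching
property and the law of the local time at one level. The same argument gives
their results on level sets and on stable trees, and proves the two series
tests that they conjectured in the non-Brownian case.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the theorem of Duquesne and Le Gall
\cite{DLG06} on the exact Hausdorff measure of the Brownian tree. The basic
estimates take no more effort for a general stable tree, so we work in that
setting and recover the other theorems of \cite{DLG06} as well.

Let us fix notation, referring to \cite{DLG02,DLG05} for the constructions.
Let $\alpha\in(1,2]$ and $\beta=1/(\alpha-1)$. The stable tree with branching
mechanism $u^\alpha$ is a compact $\R$-tree $(\cT,d)$ with root $\rho$,
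distributed according to a $\sigma$-finite measure $\Theta_\alpha$. For
$\alpha=2$ it is the tree coded by a Brownian excursion under the It\^o
measure. Put
$$\cT[a,b]=\{\sigma\in\cT:a\le d(\rho,\sigma)\le b\},\qquad \cT(a)=\cT[a,a].$$
The height $H=\max_\sigma d(\rho,\sigma)$ is a.e.\ positive, and
$v(a):=\Theta_\alpha(H>a)=(\beta/a)^\beta$. For each $a>0$, the local time at
level $a$ is the finite measure given $\Theta_\alpha$ a.e.\ by the weak limit
\begin{equation}\label{loc}
\ell^a=\lim_{\varepsilon\downarrow0}\frac1{v(\varepsilon)}\sum_\sigma\delta_\sigma,
\end{equation}
where $\sigma$ runs over the points of $\cT(a)$ with a descendant in
$\cT(a+\varepsilon)$. The uniform measure is $\m=\int_0^\infty\ell^a\,da$. We
write $\cH^h$ for the Hausdorff measure with gauge $h$. The main theorem is
the following.

\begin{theorem}[\cite{DLG06}]\label{main}
Let $h(r)=r^2\log\log(1/r)$ for small $r$. There is a constant
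$C_0\in(0,\infty)$ such that, $\Theta_2$ a.e., $\cH^h(A)=C_0\,\m(A)$ for all
Borel sets $A\subset\cT$.
\end{theorem}

Both sides of this identity are multiplied by $t^2$ when distances are
multiplied by $t$. Since $\Theta_2$ is a mixture of dilations of the law
$\Theta_2(\,\cdot\mid\m(\cT)=1)$ of Aldous' continuum random tree, we get as in
\cite{DLG06}:

\begin{corollary}
The same identity, with the same constant, holds a.s.\ for the continuum
random tree.
\end{corollary}

Level sets satisfy a parallel statement.

\begin{theorem}[\cite{DLG06}]\label{level}
Let $h(r)=r\log\log(1/r)$ for small $r$. There is a constant
$\wt C_0\in(0,\infty)$ such that for each $a>0$, $\Theta_2$ a.e.,
$\cH^h(A)=\wt C_0\,\ell^a(A)$ for all Borel sets $A\subset\cT(a)$.
\end{theorem}

For $\alpha<2$ we consider general gauges. By a {\it gauge} we mean a
continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ that vanishes
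only at $0$ and satisfies $h(2r)\le D\,h(r)$ for some constant $D$. A gauge
specified on a small interval $[0,r_0]$ is taken constant beyond $r_0$. Set
$$g_n=2^{n(\beta+1)}h(2^{-n}),\qquad \wt g_n=2^{n\beta}h(2^{-n}).$$

\begin{theorem}\label{stable}
Let $1<\alpha<2$ and let $h$ be a gauge.
\begin{description}
\item{\rm(i)} If $\sum_n g_n^{1-\alpha}<\infty$, then $\cH^h(\cT)=\infty$,
$\Theta_\alpha$ a.e.
\item{\rm(ii)} If $\sum_n g_n^{1-\alpha}=\infty$, then $\cH^h(\cT)=0$,
$\Theta_\alpha$ a.e.
\end{description}
\end{theorem}

\begin{theorem}\label{stablelevel}
Let $1<\alpha<2$, let $h$ be a gauge and let $a>0$.
\begin{description}
\item{\rm(i)} If $\sum_n \wt g_n^{\,1-\alpha}<\infty$, then
$\cH^h(\cT(a))=\infty$, $\Theta_\alpha$ a.e.\ on $\{H>a\}$.
\item{\rm(ii)} If $\sum_n \wt g_n^{\,1-\alpha}=\infty$, then
$\cH^h(\cT(a))=0$, $\Theta_\alpha$ a.e.
\end{description}
\end{theorem}

For example, take $h(r)=r^{\beta+1}(\log\frac1r)^\beta(\log\log\frac1r)^u$ for
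the tree, and $h(r)/r$ for a level set. The measure is infinite for $u>\beta$
and zero for $u\le\beta$. Theorems 1.4 and 1.5 of \cite{DLG06} are the cases
$u>\beta$ and $u<0$. In both theorems above, part (i) is known
\cite{DLG06,D10}. Part (ii) was conjectured in Section 5 of \cite{DLG06}.
Duquesne \cite{D10} ruled out regularly varying exact gauges but left these
conjectures open, and we know of no earlier proof.

Let us compare our argument with earlier ones. The proof of Theorem
\ref{main} in \cite{DLG06} estimates the upper density of $\m$ at a typical
point, by means of Bismut's decomposition, Pitman's theorem and the
Ciesielski--Taylor theorem, and applies density theorems of Rogers--Taylor
type. The points of abnormally small density must then be shown to be
$\cH^h$-negligible, which requires an estimate on Bessel occupation times at
many scales simultaneously. A differentiation theorem and a zero-one law
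finish the proof. Duhalde \cite{Duh}, who proved that Theorem \ref{level} holds
for all levels at once with $\wt C_0=2$, also uses density theorems and a
control of abnormally light balls. We do not recover his refinement. For
related results on Galton--Watson boundaries, see Liu \cite{Liu96}, Watanabe
\cite{Wat} and Duquesne \cite{D09}.

Here neither typical nor exceptional points appear. We consider the mean cost
$x_n$, per unit of height, of an optimal covering at scale $2^{-n}$. A piece of
the tree can be covered either by itself or by the best coverings of its
subpieces. In the setting of Theorem \ref{main}, this remark gives, for large
$n$,
$$x_n\le c\log n,\qquad x_n-x_{n-1}\ge\tfrac12\,x_n\,n^{-c/x_n}.$$
Such a sequence is bounded, so $\cH^h(\cT)$ is finite. Positivity is another
first moment computation, and proportionality to $\m$ follows from a case of
equality in the triangle inequality.

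The recursion for optimal coverings, or minimal cut-sets, of a branching set
is an old idea. Falconer \cite{F86,F87} and Graf \cite{Graf} used it for random
self-similar sets and networks, notably to show that the Hausdorff measure
vanishes at the critical dimension; see also Liu \cite{Liu94}. Our point is
that conditioning on the local time turns it into a closed inequality for the
means, which is precise enough to detect the exact gauge. Cutting the tree at
equally spaced levels is taken from \cite{DLG05,DLG06}. Lemma \ref{mdp} is a
variant of the mass distribution principle, and the last step adapts a
familiar $L^1$ uniqueness argument for linear distributional fixed point
equations.

Section 2 contains the deterministic lemma, and Section 3 the two first moment
estimates. Theorem \ref{main} is proved in Section 4, which does not depend on
the later sections. Section 5 treats $\alpha<2$ and Section 6 treats level
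sets.

\section{A comparison lemma for Hausdorff measures}

Fix a gauge $h$. For a subset $A$ of a metric space and $0<\delta\le\infty$,
let $\cH_\delta(A)$ be the infimum of $\sum_jh(\diam U_j)$ over all countable
coverings of $A$ by sets of diameter less than $\delta$. Each $\cH_\delta$ is
countably subadditive, and $\cH_\delta\uparrow\cH:=\cH^h$ as
$\delta\downarrow0$. Since the $U_j$ may be taken inside $A$,
\begin{equation}\label{content}
\cH_\delta(A)=\cH_\infty(A)\le h(\diam A)\qquad\hbox{if }\diam A<\delta.
\end{equation}

\begin{lemma}\label{mdp}
Let $\mu$ be a finite Borel measure, $S$ a Borel set and $K>0$. For $n\ge n_0$,
let $\cQ_n$ be a countable family of Borel sets such that every nonempty
subset of $S$ of diameter at most $2^{-n}$ lies in a member of $\cQ_n$. Put
$$e_n=\sum_{Q\in\cQ_n}\big(\mu(Q)-Kh(2^{-n})\big)^+.$$
If $\sum_ne_n<\infty$, then $\mu(S)\le DK\,\cH(S)$.
\end{lemma}

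\pf Let $p\ge n_0$, and cover $S$ by nonempty subsets $U_1,U_2,\ldots$ of
diameter less than $2^{-p}$. Choose $n_j\ge p$ such that
$$\diam U_j\le2^{-n_j},\qquad h(2^{-n_j})\le D\,h(\diam U_j)+2^{-p-j},$$
the last term being needed only for singletons. Choose $Q_j\in\cQ_{n_j}$
containing $U_j$, and discard repetitions among the pairs $(n_j,Q_j)$. Then
$$\mu(S)\le\sum_j\mu(Q_j)\le K\sum_jh(2^{-n_j})+\sum_{n\ge p}e_n.$$
Optimizing over coverings gives
$\mu(S)\le DK\,\cH(S)+K2^{-p}+\sum_{n\ge p}e_n$. Let $p\to\infty$. \cq

\section{First moment estimates for stable trees}

Let $\alpha\in(1,2]$. Write $\Theta=\Theta_\alpha$, and
$$L_t=\ell^t(\cT),\qquad M_t=\m(\cT[0,t])=\int_0^tL_s\,ds.$$
The {\it subtrees above level} $a$, denoted by $\cT^a_i$, are the closures of
the connected components of $\{d(\rho,\cdot)>a\}$. Each is rooted at its unique
point of level $a$, and levels in $\cT_i^a$ are counted from that root. We use
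three standard facts.

\begin{description}
\item[Scaling.] Let $t\cT$ be $\cT$ with distances multiplied by $t>0$. Then
$\Theta(F(\cT))=t^{-\beta}\,\Theta(F(t\cT))$ for measurable $F\ge0$.
\item[Branching.] For $a>0$, under $\Theta(\,\cdot\mid H>a)$ and given $L_a$,
the subtrees $\cT^a_i$ form a Poisson point measure with intensity
$L_a\Theta$. On $\{H\le a\}$ there are no subtrees and $L_a=0$.
\item[Law of the local time.] For $a,\lambda>0$,
\begin{equation}\label{laplace}
\Theta(1-e^{-\lambda L_a})=\big(\lambda^{1-\alpha}+(\alpha-1)a\big)^{-\beta}.
\end{equation}
\end{description}
See respectively \cite[Section 2.2]{D10}, \cite[Theorem 4.2]{DLG05} and
\cite[Theorem 1.4.1]{DLG02}. For $\alpha=2$ these are Brownian scaling, It\^o's
description of the excursions above a level, and the exponential law of the
local time at that level.

Letting $\lambda\to0$ and $\lambda\to\infty$ in (\ref{laplace}) gives
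$\Theta(L_a)=1$ and $\Theta(L_a>0)=v(a)$. Hence $L_a>0$ a.e.\ on $\{H>a\}$,
$\Theta(M_t)=t$, and $0<\m(\cT)<\infty$ a.e. The branching property now yields,
for $a>0$ and measurable $F\ge0$,
\begin{equation}\label{mean}
\Theta\Big(\sum_iF(\cT_i^a)\Big)=\Theta(F).
\end{equation}
In particular, a property that holds a.e.\ for $\cT$ holds a.e.\ for all the
$\cT_i^a$. From (\ref{loc}) and Fubini's theorem we also get, a.e.\ for fixed
$a,t>0$,
$$L_t(t\cT)=t^\beta L_1(\cT),\qquad M_t(t\cT)=t^{\beta+1}M_1(\cT),$$
$$\ell^{a+t}(\cT_i^a)=L_t(\cT_i^a),\qquad \m(\cT_i^a[0,t])=M_t(\cT_i^a).$$

The variables $\cH_\delta(\cT[a,b])$, and hence $\cH(\cT[a,b])$, are
measurable. Indeed, realize a Gromov--Hausdorff convergence $\cT_k\to\cT$ of
rooted trees in a common compact space. A covering of $\cT[a,b]$ can be
enlarged to an open one at arbitrarily small cost, and it then covers
$\cT_k[a,b]$ for large $k$. So $\cT\mapsto\cH_\delta(\cT[a,b])$ is upper
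semicontinuous.

Both of our estimates are expressed through the nonincreasing function
$$G(y)=\Theta\big((L_1-y)^+\big),\qquad y\ge0.$$
By scaling and the inequality $(M_t-y)^+\le\int_0^t(L_s-y/t)^+ds$,
\begin{equation}\label{G}
\Theta\big((L_t-y)^+\big)=G(t^{-\beta}y),\qquad
\Theta\big((M_t-y)^+\big)\le t\,G(t^{-\beta-1}y).
\end{equation}

\begin{proposition}\label{lower}
If $K>0$ and $\sum_nG(Kg_n)<\infty$, then
$\m(\cT)\le3^{\beta+1}DK\,\cH(\cT)$, $\Theta$ a.e.
\end{proposition}

\pf Fix $0<a<b$ and let $S=\cT[a,b]$. For $r=2^{-n}\le a/2$, let $\cQ_n$
consist of all the sets $\cT_i^{kr}[0,3r]$ with $1\le k\le b/r$. Given a
nonempty $U\subset S$ of diameter at most $r$, choose $k$ with
$$(k+1)r\le\inf_{\sigma\in U}d(\rho,\sigma)<(k+2)r.$$
Two points of $U$ in different subtrees above level $kr$ would be at distance
at least $2r$. So $U$ lies in one set $\cT_i^{kr}[0,3r]\in\cQ_n$.

Apply Lemma \ref{mdp} to $\m$, with $3^{\beta+1}K$ in place of $K$. By
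(\ref{mean}) and (\ref{G}),
$$\Theta(e_n)\le\frac br\,\Theta\Big(\big(M_{3r}-3^{\beta+1}Kh(r)\big)^+\Big)
\le3b\,G(Kg_n).$$
Thus $\sum_ne_n<\infty$ a.e., and $\m(S)\le3^{\beta+1}DK\,\cH(\cT)$. Let
$a\downarrow0$ and $b\uparrow\infty$. \cq

We come to the key estimate. For $n\ge0$, define
$$x_n=\frac1r\,\Theta\big(\cH_\infty(\cT[r,2r])\big),\qquad r=2^{-n}.$$

\begin{proposition}\label{upper}
For every $b>0$,
\begin{equation}\label{sup}
\Theta\big(\cH(\cT[0,b])\big)\le b\,\sup_nx_n.
\end{equation}
Moreover, there is a constant $c\in(0,\infty)$ such that for all $n\ge1$,
\begin{equation}\label{rec}
x_n\le c\,g_n,\qquad x_n-x_{n-1}\ge\tfrac12\,x_n\,G(c\,g_n/x_n),
\end{equation}
where the last expression is $0$ if $x_n=0$. In particular $(x_n)$ is
nondecreasing.
\end{proposition}

\pf Let $r=2^{-n}$ and $c=\max(D^3,v(1)D^2)$. The set $\cT[r,2r]$ has diameter
at most $4r$ and is empty unless $H\ge r$. Hence
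$x_n\le v(r)h(4r)/r\le c\,g_n$.

For $k\ge1$, the slice $S_k=\cT[(k+1)r,(k+2)r]$ is the union of the sets
$\cT_i^{kr}[r,2r]$. By (\ref{content}) and (\ref{mean}),
$$\cH_\infty(S_k)\le\cH_{5r}(S_k)\le
Z_k:=\sum_i\cH_\infty\big(\cT_i^{kr}[r,2r]\big),\qquad\Theta(Z_k)=rx_n.$$
Summing over $k\le b/r$ gives $\Theta(\cH_{5r}(\cT[a,b]))\le bx_n$ as soon as
$2r\le a$. Letting $n\to\infty$ and then $a\downarrow0$, we get (\ref{sup}) by
monotone convergence.

Now $\cT[2r,4r]=S_1\cup S_2$, and $S_1$ can also be covered by itself, at cost
at most $h(6r)$. Therefore
\begin{equation}\label{choice}
2r\,x_{n-1}\le\Theta\big(Z_1\wedge h(6r)\big)+rx_n.
\end{equation}
If $x_n=0$, this gives $x_{n-1}=0$. Suppose that $x_n>0$. The conditional mean
of $Z_1$ given $L_r$ is $rx_nL_r$, and the mean of a minimum is at most the
minimum of the means. Using $y\wedge z=y-(y-z)^+$ and (\ref{G}), we get
$$\Theta\big(Z_1\wedge h(6r)\big)\le\Theta\big((rx_nL_r)\wedge h(6r)\big)
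=rx_n\Big(1-G\Big(\frac{h(6r)}{r^{\beta+1}x_n}\Big)\Big).$$
Since $h(6r)\le c\,r^{\beta+1}g_n$, substitution in (\ref{choice}) completes
the proof. \cq

\section{The Brownian tree}

\noindent{\bf Proof of Theorem \ref{main}.} Here $\beta=1$, and
(\ref{laplace}) reads $\Theta(1-e^{-\lambda L_1})=\lambda/(1+\lambda)$. So $L_1$
has density $e^{-y}$ on $(0,\infty)$, and $G(y)=e^{-y}$. For large $n$ we have
$g_n=\log(n\log2)\le\log n$.

\step{Lower bound.} For large $n$, $G(2g_n)=(n\log2)^{-2}$. Proposition
\ref{lower} with $K=2$ gives $\cH(\cT)>0$ a.e.

\step{Upper bound.} We claim that $x_n\le2c$ for all $n$. If not, then
$x_n>2c$ for all large $n$ by monotonicity, and (\ref{rec}) gives
$$x_n-x_{n-1}\ge c\,e^{-g_n/2}\ge c\,n^{-1/2}$$
for all large $n$. This contradicts $x_n\le c\log n$. By (\ref{sup}),
$\cH(\cT[0,t])$ is therefore integrable for every $t>0$.

\step{Identification.} Put
$$C_0=\Theta\big(\cH(\cT[0,1])\big)<\infty,\qquad N_t=\cH(\cT[0,t])-C_0M_t,$$
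so that $\Theta(N_1)=0$. Since $h(ts)/h(s)\to t^2$ as $s\to0$, multiplying
distances by $t$ multiplies $\cH$ by $t^2$. Thus $N_t(t\cT)=t^2N_1(\cT)$, and by
scaling,
\begin{equation}\label{norm}
\Theta(|N_t|)=t\,\Theta(|N_1|).
\end{equation}
On the other hand, $\cH$ and $\m$ have no atoms, so cutting the tree at level
$1$ gives
\begin{equation}\label{split}
N_2(\cT)=N_1(\cT)+\sum_iN_1(\cT_i^1).
\end{equation}
By (\ref{mean}), the sum of the absolute values of the terms on the right has
integral $2\,\Theta(|N_1|)$. By (\ref{norm}), so does the absolute value of the
left side. The triangle inequality is thus an equality a.e., which means that
a.e.\ no two terms on the right of (\ref{split}) have opposite signs.

Suppose that $\Theta(N_1\ne0)>0$. As $\Theta(N_1)=0$, both $\{N_1>0\}$ and
$\{N_1<0\}$ have positive measure. Given $L_1>0$, a Poisson measure with
intensity $L_1\Theta$ has atoms in both sets with positive probability, a
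contradiction. So $N_1=0$ a.e., and by (\ref{norm}), $N_t=0$ a.e.\ for each $t$.
Letting $t\to\infty$ along the integers,
$$\cH(\cT)=C_0\,\m(\cT),\qquad\Theta\hbox{ a.e.}$$
The lower bound shows that $C_0>0$.

By (\ref{mean}), the same identity holds a.e.\ for all subtrees above all
rational levels $q>0$. So the finite measures $\cH$ and $C_0\m$ agree on $\cT$
and on every component of every set $\{d(\rho,\cdot)>q\}$. These countably many
components are pairwise nested or disjoint, so together with $\varnothing$
they form a $\pi$-system. The $\sigma$-field they generate makes
$d(\rho,\cdot)$ measurable. It therefore contains $\{\rho\}$ and the
intersections of the components with the sets $\{d(\rho,\cdot)<q'\}$, $q'$
rational. These intersections form a countable base of $\cT\setminus\{\rho\}$,
so the $\sigma$-field is the Borel one. Hence $\cH=C_0\m$ on all Borel sets.
\cq

\section{The non-Brownian stable tree}

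\noindent{\bf Proof of Theorem \ref{stable}.} By Fubini's theorem and
(\ref{laplace}), as $\lambda\downarrow0$,
$$\int_0^\infty e^{-\lambda y}G(y)\,dy
=\frac{\Theta(\lambda L_1-1+e^{-\lambda L_1})}{\lambda^2}
=\frac{1-(1+(\alpha-1)\lambda^{\alpha-1})^{-\beta}}{\lambda}
\sim\lambda^{\alpha-2}.$$
As $G$ is monotone, Karamata's Tauberian theorem \cite[XIII.5, Theorem 4]{Fel}
gives $G(y)\sim y^{1-\alpha}/\Gamma(2-\alpha)$ as $y\to\infty$. So there are
constants $c_1,c_2>0$ such that
\begin{equation}\label{tail}
c_1\,y^{1-\alpha}\le G(y)\le c_2\,y^{1-\alpha},\qquad y\ge1.
\end{equation}

(i) If $\sum_ng_n^{1-\alpha}<\infty$, then $g_n\to\infty$ and
$\sum_nG(Kg_n)<\infty$ for every $K>0$. Let $K\downarrow0$ in Proposition
\ref{lower}.

(ii) Suppose that $x_p>0$ for some $p$. For $n>p$ we have $x_n>0$ and
$c\,g_n/x_n\ge1$, so (\ref{rec}) and (\ref{tail}) give
$x_n-x_{n-1}\ge c_3\,x_n^\alpha\,g_n^{1-\alpha}$, where
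$c_3=c_1c^{1-\alpha}/2$. Hence
$$c_3\sum_{n>p}g_n^{1-\alpha}\le\sum_{n>p}\frac{x_n-x_{n-1}}{x_n^\alpha}
\le\int_{x_p}^\infty\frac{dx}{x^\alpha}<\infty.$$
So if the series diverges, all the $x_n$ vanish, and $\cH(\cT)=0$ a.e.\ by
(\ref{sup}). \cq

\section{Level sets}

Let $\alpha\in(1,2]$, let $h$ be a gauge, and put
$\wt x_n=\Theta(\cH_\infty(\cT(2^{-n})))$. The estimates of Section 3 take the
following form.

\begin{proposition}\label{both}
Let $a>0$.
\begin{description}
\item{\rm(i)} If $K>0$ and $\sum_nG(K\wt g_n)<\infty$, then
$L_a\le DK\,\cH(\cT(a))$, $\Theta$ a.e.
\item{\rm(ii)} We have $\Theta(\cH(\cT(a)))\le\sup_n\wt x_n$, and
{\rm(\ref{rec})} holds with $\wt x_n,\wt g_n$ in place of $x_n,g_n$.
\end{description}
\end{proposition}

\pf For $r=2^{-n}<a$, let $\cQ_n$ consist of the nonempty sets
$\cT_i^{a-r}(r)$. They partition $\cT(a)$, have diameter at most $2r$, and are
at mutual distance at least $2r$. In Lemma \ref{mdp} with $\mu=\ell^a$ and
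$S=\cT(a)$, (\ref{mean}) and (\ref{G}) give
$$\Theta(e_n)=\Theta\big((L_r-Kh(r))^+\big)=G(K\wt g_n).$$
This proves (i). By (\ref{content}) and (\ref{mean}), the same partition gives
$\Theta(\cH_{3r}(\cT(a)))\le\wt x_n$, whence the first assertion of (ii). Next,
$\wt x_n\le v(r)h(2r)\le c\,\wt g_n$. Finally,
$$\cH_\infty(\cT(2r))\le h(4r)\wedge\sum_i\cH_\infty\big(\cT_i^r(r)\big).$$
If $\wt x_n=0$ this gives $\wt x_{n-1}=0$. Otherwise, conditioning on $L_r$
gives
$$\wt x_{n-1}\le\Theta\big(h(4r)\wedge(\wt x_nL_r)\big)
\le\wt x_n\big(1-G(c\,\wt g_n/\wt x_n)\big),$$
which implies the second inequality in (\ref{rec}). \cq

\noindent{\bf Proof of Theorem \ref{level}.} Now $G(y)=e^{-y}$, and
$\wt g_n=\log(n\log2)$ for large $n$. The upper bound of Section 4 used only
(\ref{rec}), so $\wt x_n\le2c$. Proposition \ref{both}, with $K=2$, then shows
that $\wt C_0:=\Theta(\cH(\cT(1)))$ is positive and finite. Put
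$\wt N_t=\cH(\cT(t))-\wt C_0L_t$. Since $\wt N_t(t\cT)=t\wt N_1(\cT)$, we have
$$\Theta(\wt N_1)=0,\qquad\Theta(|\wt N_t|)=\Theta(|\wt N_1|),\qquad
\wt N_2(\cT)=\sum_i\wt N_1(\cT_i^1).$$
By (\ref{mean}), the triangle inequality for the last sum is a.e.\ an equality.
As in Section 4, the Poisson property forces $\wt N_1=0$ a.e., and so
$\wt N_t=0$ a.e.\ for each $t>0$.

Fix $a>0$. Apply this to $\cT$ with $t=a$, and to the subtrees above each
rational level $q\in(0,a)$ with $t=a-q$. The finite measures
$\cH(\,\cdot\cap\cT(a))$ and $\wt C_0\ell^a$ then have the same total mass and
agree on the $\pi$-system of Section 4, since both vanish on components above
levels $q\ge a$. Hence they are equal. \cq

\noindent{\bf Proof of Theorem \ref{stablelevel}.} If the series converges,
(\ref{tail}) shows that Proposition \ref{both} (i) applies for every $K>0$, and
$L_a>0$ a.e.\ on $\{H>a\}$. This proves (i). If it diverges, the computation
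ending Section 5, which used only (\ref{rec}) and (\ref{tail}), shows that all
the $\wt x_n$ vanish. Proposition \ref{both} (ii) then gives (ii). \cq

\end{document}
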